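\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\cogen}{cogen}
\newcommand{\K}{\mathbb{K}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Mod}[1]{\mbox{\rm Mod-}#1}
\newcommand{\modA}{\mbox{\rm mod-}A}
\newcommand{\projA}{\mbox{\rm proj-}A}
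\newcommand{\ra}{\longrightarrow}

\begin{document}

\title{A finite--Wild dichotomy in $\tau$-tilting theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite dimensional algebra $A$ over an algebraically closed field is either $\tau$-tilting finite or strictly Wild: in the second case the module category of every finitely generated algebra embeds fully and exactly into the category of all $A$-modules. Hence $A$ has either finitely many torsion classes of arbitrary modules, or a proper class of them. We also show that all universal localisations of $A$ are finite dimensional precisely when $A$ is $E$-finite. For algebras with two simple modules, we prove Demonet's conjecture and answer a question of Angeleri H\"ugel, Marks and Vit\'oria on ring epimorphisms.
\end{abstract}

\maketitle

\section*{Introduction}
The $\tau$-tilting finite algebras of Demonet, Iyama and Jasso \cite{DIJ} are defined in terms of finite dimensional modules, but they can be recognised by their large modules. Angeleri H\"ugel, Marks and Vit\'oria \cite[Theorem 4.8]{AMV} proved that $A$ is $\tau$-tilting finite exactly when every torsion class of arbitrary $A$-modules is generated by a finite dimensional silting module. Sentieri \cite{Se} then showed that every other algebra has an infinite dimensional brick, and further criteria in terms of wide subcategories were given in \cite{AS}. These results leave open how large the failure of finiteness has to be. For the Kronecker algebra it is as large as possible: Ringel \cite{R} showed that this algebra is \emph{strictly Wild}, that is, the category of all modules over a free algebra in two variables embeds fully and exactly into its module category.

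We prove that the same holds for every $\tau$-tilting infinite algebra (Theorem~\ref{main}). Such an algebra therefore has bricks of arbitrarily large cardinality, infinite semibricks and a proper class of torsion classes, and every algebra over the ground field is the endomorphism algebra of one of its modules. This sharpens \cite[Theorem 4.8]{AMV} and the main result of \cite{Se}. It also establishes the version for arbitrary modules of Enomoto's semibrick conjecture \cite[Conjecture 5.12]{E1}. No family of finite dimensional bricks is needed. The existence of such a family is the second brick-Brauer--Thrall conjecture, which is known, for example, for $E$-infinite algebras \cite{MP} and for algebras with Krull--Gabriel dimension \cite{Schl}. The parallel problem of finding arbitrarily large indecomposable modules over representation-infinite algebras is treated in \cite{E2} by means of representation embeddings, which are not required to be full.

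We then turn to the question in \cite[Remark 4.10]{AMV}: must a $\tau$-tilting infinite algebra have a ring epimorphism $A\ra B$ with $\Tor_1^A(B,B)=0$ and $B$ infinite dimensional? Using a theorem of Mousavand and Paquette \cite{MP} for one implication, we show that the question for universal localisations is equivalent to Demonet's conjecture on lattice points of the $g$-vector fan (Theorem~\ref{loc}). We prove this conjecture, and so answer the question, for algebras with two simple modules (Theorem~\ref{two}). For three or more simple modules we do not settle either problem.

\subsection*{Notation}
We fix an algebraically closed field $\K$ and a finite dimensional $\K$-algebra $A$. Dimensions and tensor products are over $\K$ unless indicated otherwise. We write $\Mod{A}$, $\modA$ and $\projA$ for the categories of all, of finite dimensional, and of finite dimensional projective right modules. For $M\in\modA$, the classes $\gen M$ and $\cogen M$ consist of the quotients and the submodules of finite direct sums of copies of $M$. A \emph{brick} is a module, of any dimension, whose endomorphism ring is a division ring. Two modules are \emph{orthogonal} if there are no non-zero maps between them in either direction, and a \emph{semibrick} is a set of pairwise orthogonal bricks. For a class $\ub\subseteq\modA$ we put $\ub^\circ=\{M\in\modA\mid\Hom_A(\ub,M)=0\}$.


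\section{From torsion classes to chains of bricks}

We will use the following facts on functorially finite torsion classes.

\begin{theorem}\label{known}
Let $\ub$ be a torsion class in $\modA$.
\begin{enumerate}
\item \cite{Sm} The class $\ub$ is functorially finite if and only if $\ub=\gen X$ for some $X\in\modA$, if and only if $\ub^\circ=\cogen Y$ for some $Y\in\modA$.
\item \cite[Theorem 3.1]{DIJ} If $\ub$ is functorially finite and $\tb\subsetneq\ub$ is a torsion class, there is a functorially finite torsion class $\ub'$ with $\tb\subseteq\ub'\subsetneq\ub$.
\item \cite{DIJ} The algebra $A$ is $\tau$-tilting finite if and only if all torsion classes in $\modA$ are functorially finite, if and only if $\modA$ contains only finitely many bricks up to isomorphism.
\end{enumerate}
\end{theorem}

In this section and the next, $A$ is $\tau$-tilting infinite. If the union of a chain of torsion classes has the form $\gen X$, then it is a member of the chain. So Zorn's lemma provides a torsion class $\tb$ which is maximal among those that are not functorially finite. This is also the starting point of \cite{Se}. We fix $\tb$ and set
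$$\fb=\tb^\circ,\qquad \Fcal=\{M\in\Mod{A}\mid \Hom_A(\tb,M)=0\}.$$
A module lies in $\Fcal$ if and only if its finite dimensional submodules lie in $\fb$.

\begin{definition}
Let $\Scal$ be the class of non-zero $S\in\fb$ such that every non-zero map from $S$ to a module in $\fb$ is injective. An \emph{$\Scal$-limit} is a module in which every finite subset is contained in a submodule belonging to $\Scal$.
\end{definition}

The modules in $\Scal$ are the simple objects of $\fb$, and they form a monobrick in the sense of \cite{E1}. By induction on dimension, each module in $\fb$ has a finite filtration with factors in $\Scal$. Every $\Scal$-limit lies in $\Fcal$, and every non-zero map from an $\Scal$-limit to a module in $\Fcal$ is injective. Moreover, $S/N\in\tb$ whenever $0\neq N\subseteq S\in\Scal$. We will often use that
\begin{equation}\label{res}
\Hom_A(M,F)\ra\Hom_A(N,F)\ \text{ is injective if $M/N\in\tb$ and $F\in\Fcal$.}
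\end{equation}

\begin{lemma}\label{growth}
Let $0\neq V\in\fb$.
\begin{enumerate}
\item There is $Y\in\fb$ with $\{M\in\fb\mid\Hom_A(V,M)=0\}=\cogen Y$.
\item There is $c>0$ such that $\dim\Hom_A(V,S)\geq c\dim S$ for all $S\in\Scal$ with $\dim S>\dim Y$.
\item The dimensions of the modules in $\Scal$ are unbounded.
\end{enumerate}
\end{lemma}

\begin{proof}
The smallest torsion class $\ub$ containing $\tb$ and $V$ is functorially finite, by the maximality of $\tb$. Write $\ub=\gen X$ and $\ub^\circ=\cogen Y$. This gives (1).

(2) If $S\in\Scal$ and $\dim S>\dim Y$, then $\Hom_A(S,Y)=0$, so $S\in\gen X$. The module $X$ has a filtration, of length $\ell$ say, whose factors lie in $\tb$ or are quotients of $V$. Therefore
$$\dim S\leq\dim X\cdot\dim\Hom_A(X,S)\leq\ell\dim X\cdot\dim\Hom_A(V,S).$$

(3) Theorem~\ref{known}(2) yields functorially finite torsion classes $\ub_0\supsetneq\ub_1\supsetneq\cdots$ containing $\tb$. The torsionfree class $\bigcup_i\ub_i^\circ$ is a strictly ascending union, so it is not cogenerated by a single module. By the maximality of $\tb$ it equals $\fb$. Now take $V\in\Scal$ and $Y$ as in (1), and choose $i$ with $V\oplus Y\in\ub_i^\circ$. Since $\ub_i^\circ\neq\fb$, some $S\in\Scal$ lies outside $\ub_i^\circ$. Then $S\notin\cogen Y$, so $V$ embeds in $S$, and $S\not\cong V$. Thus $\dim S>\dim V$.
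\end{proof}

\begin{definition}
We call $S\in\Scal$ an \emph{Ore module} if for all non-zero maps $f_0\colon S\ra S_0$ and $f_1\colon S\ra S_1$ with $S_0,S_1\in\Scal$ there are $S'\in\Scal$ and non-zero maps $a_i\colon S_i\ra S'$ with $a_0f_0=a_1f_1$.
\end{definition}

By (\ref{res}), a module in $\Scal$ that contains an Ore module is an Ore module.


\section{From chains of bricks to orthogonal pairs}

Our aim is to construct two large orthogonal bricks with many extensions. The extensions will come from the following observation.

\begin{lemma}\label{ext}
Let $L$ be the union of finite dimensional submodules $V_0\subseteq V_1\subseteq\cdots$ with all $V_{n+1}/V_n\in\tb$, and let $L'\in\Fcal$ have countable dimension. If $\Hom_A(L,L')=0$ and $\Hom_A(V_n,L')\neq0$ for all $n$, then $\Ext^1_A(L,L')$ is infinite dimensional.
\end{lemma}

\begin{proof}
By (\ref{res}), the spaces $H_n=\Hom_A(V_n,L')$ form a descending chain of non-zero subspaces of $H_0$. Their intersection is $\Hom_A(L,L')=0$. Applying $\Hom_A(-,L')$ to the standard exact sequence $0\ra\bigoplus V_n\ra\bigoplus V_n\ra L\ra0$ embeds
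$${\varprojlim}^1H_n\cong(\varprojlim H_0/H_n)/H_0$$
into $\Ext^1_A(L,L')$. The space $\varprojlim H_0/H_n\cong\prod H_n/H_{n+1}$ has uncountable dimension, because infinitely many factors are non-zero. The dimension of $H_0$ is countable.
\end{proof}

\subsection{Endomorphisms of limits}\label{endo}
Suppose that an $\Scal$-limit $L$ has a non-scalar endomorphism $z$. All non-zero endomorphisms of $L$ are injective and $\K$ is algebraically closed. Hence $z$ is transcendental, and $L$ is a torsionfree $\K[z]$-module. The module $\widetilde L=\K(z)\otimes_{\K[z]}L$ is a directed union of copies of $L$, so it is again an $\Scal$-limit.

Choose submodules $0\neq N\subseteq S\subseteq L$ with $S\in\Scal$ and $zN\subseteq S$. For an effective divisor $D$ on the projective line, let $\Gamma(D)\subseteq\K(z)$ be the space of rational functions with poles bounded by $D$. We consider the submodules
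$$V(D)=\Gamma(D)S\qquad\text{and}\qquad U=\K(z)S=\bigcup_D V(D)$$
of $\widetilde L$. Here $V(0)=S$, each $V(D)$ lies in $\fb$, and $U$ is finite dimensional over $\K(z)$. If $\deg D=\deg D'$, multiplication by a suitable rational function is an isomorphism $V(D)\cong V(D')$.

\begin{lemma}\label{U}
With this notation, the following statements hold.
\begin{enumerate}
\item $V(D')/V(D)\in\tb$ for $0\leq D\leq D'$.
\item $\Hom_A(V,U)\neq0$ for every non-zero $V\in\fb$.
\item The restriction map $\End_A(U)\ra\Hom_A(V(D),U)$ is injective for all $D$ and bijective if $\deg D$ is large enough.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $D'=D+p$ for a point $p$. Pick $g\in\Gamma(D+p)\setminus\Gamma(D)$, so that $V(D+p)=V(D)+gS$. Let $h=z-p$ if $p\neq\infty$, and $h=1$ otherwise. Then $0\neq hN\subseteq S$ and
$$gh\in\Gamma(D+\infty)=\Gamma(D)+\Gamma(D)z.$$
Hence $ghN\subseteq V(D)$, and $V(D+p)/V(D)$ is a quotient of $S/hN\in\tb$.

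(2) Otherwise every $V(D)$ lies in $\cogen Y$, with $Y$ as in Lemma~\ref{growth}(1). By (1) and (\ref{res}), we would get
$$\dim V(D)\leq\dim Y\cdot\dim\Hom_A(V(D),Y)\leq\dim Y\cdot\dim\Hom_A(S,Y).$$
But $\dim V(D)\geq\dim\Gamma(D)=\deg D+1$.

(3) The spaces $\Hom_A(V(D),U)$ are finite dimensional over $\K(z)$, and their dimension depends only on $\deg D$. The restriction maps between them are $\K(z)$-linear and injective, hence bijective once $\deg D$ is large. Their inverse limit is $\End_A(U)$.
\end{proof}

\subsection{Two constructions}
The first construction is modelled on the torsionfree Kronecker modules of rank one used in \cite{R}.

\begin{proposition}\label{ore}
If $\Scal$ contains an Ore module, then there are orthogonal modules of countable dimension, both with endomorphism ring $\K$, with an infinite dimensional $\Ext^1$-space between them.
\end{proposition}

\begin{proof}
Let $S_0$ be an Ore module. By Lemma~\ref{growth} there are linearly independent maps $u_0,v_0\colon S_0\ra S_1$ with $S_1\in\Scal$. Inductively, we find Ore modules $S_n$ and non-zero maps $u_n,v_n\colon S_n\ra S_{n+1}$ with $u_{n+1}v_n=v_{n+1}u_n$. The $v_n$ induce an endomorphism $z$ of the direct limit $L$ along the $u_n$. It is not a scalar, since $u_0$ and $v_0$ are independent. We apply Subsection~\ref{endo} with $N=S_0$ and $S=S_1$.

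We claim that $E=\End_A(U)$ is a field. Let $0\neq\varphi\in E$. By Lemma~\ref{U}(3), $\varphi$ is non-zero on $S$. Given $D$, choose a submodule $S'\in\Scal$ of $\widetilde L$ containing $V(D)+\varphi V(D)$. Since $S$ is an Ore module, there are injective maps $a,b\colon S'\ra S''$, with $S''\in\Scal$, such that $a\varphi$ and $b$ agree on $S$. By Lemma~\ref{U}(1) and (\ref{res}), they agree on $V(D)$. It follows that $\varphi$ is injective.

So $E$ has no zero divisors. By Lemma~\ref{U}(3), it has finite dimension $m$ as a left vector space over its subfield $\K(z)$. Thus $E$ is a division ring, and right multiplication embeds $E^{\rm op}$ into $M_m(\K(z))$. In particular, $E$ satisfies a polynomial identity, so by Kaplansky's theorem it is finite dimensional over its centre $Z$. The image of $Z$ generates a finite dimensional commutative $\K(z)$-algebra. Hence $Z$ embeds in a finite field extension of $\K(z)$ and has transcendence degree at most one over $\K$. Tsen's theorem now gives $E=Z$, as claimed. In particular, all elements of $E$ are $\K(z)$-linear.

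For a countably infinite set $I$ of points, let $V_I$ be the union of the $V(D)$, where $D$ runs through the finite sums of distinct points of $I$. Let $\Ocal_p\subseteq\K(z)$ be the local ring at $p$, with uniformiser $\pi_p$. Then $\Lambda_p=\Ocal_pS$ is a free $\Ocal_p$-module spanning $U$, and
$$\Ocal_pV_I=\pi_p^{-1}\Lambda_p\ \text{ for }p\in I,\qquad \Ocal_pV_I=\Lambda_p\ \text{ for }p\notin I.$$
By Lemma~\ref{U}(3) and (\ref{res}), any map $V_I\ra V_J$ is the restriction of some $\varphi\in E$. Then $\varphi(\Ocal_pV_I)\subseteq\Ocal_pV_J$ for all $p$.

If $I=J$, then $\varphi$ preserves every $\Lambda_p$, so its characteristic polynomial has coefficients in $\bigcap_p\Ocal_p=\K$. Thus $\varphi$ is algebraic over $\K$, and $\varphi\in\K$. If $I\cap J=\emptyset$, then $\varphi\Lambda_p\subseteq\pi_p\Lambda_p$ for all $p\in I$. The rational function $\det\varphi$ has infinitely many zeros, so $\varphi$ is not invertible, and $\varphi=0$.

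For disjoint $I$ and $J$, the modules $V_I$ and $V_J$ are therefore orthogonal, with endomorphism ring $\K$. Every $V(D)$ is isomorphic to a submodule of $V_J$, so Lemma~\ref{ext} applies to $\Ext^1_A(V_I,V_J)$.
\end{proof}

The second construction imitates the classical way of finding infinite direct sums of one-sided ideals in a domain that fails the Ore condition.

\begin{proposition}\label{nonore}
The conclusion of Proposition~\ref{ore} also holds if $\Scal$ contains no Ore module.
\end{proposition}

\begin{proof}
Choose recursively modules $S_w\in\Scal$, indexed by the finite words $w$ in $\{0,1\}$, and non-zero maps $S_w\ra S_{w0}$ and $S_w\ra S_{w1}$ for which the Ore condition fails. These maps are injective, and neither can be an isomorphism.

Let $F$ be a submodule of an $\Scal$-limit. Two maps $S_{w0}\ra F$ and $S_{w1}\ra F$ have their images in a common module from $\Scal$. If they agree on $S_w$, one of them must therefore vanish, and then both vanish by (\ref{res}). By induction, for every $n$ the sum of the restriction maps
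\begin{equation}\label{sum}
\bigoplus_{|w|=n}\Hom_A(S_w,F)\ra\Hom_A(S_\emptyset,F)
\end{equation}
is injective.

It follows that every $\Scal$-limit has endomorphism ring $\K$. Otherwise we could take for $F$ the module $U$ of Subsection~\ref{endo}. By Lemma~\ref{U}(2), the finite dimensional $\K(z)$-space $\Hom_A(S_\emptyset,U)$ would then have dimension at least $2^n$ for every $n$.

For $x\in\Omega=\{0,1\}^{\mathbb N}$, let $x|n$ be the initial word of length $n$, and put $L_x=\varinjlim S_{x|n}$. This is an $\Scal$-limit of countably infinite dimension. Consider
$$\mathcal B=\{(x,y)\in\Omega^2\mid\Hom_A(L_x,L_y)\neq0\}.$$
Fix $y$. By (\ref{sum}), the spaces $\Hom_A(L_x,L_y)$, $x\in\Omega$, form a direct sum inside $\Hom_A(S_\emptyset,L_y)$, which has countable dimension. So $(x,y)\in\mathcal B$ for only countably many $x$.

We check that $\mathcal B$ is a Borel set. For $l\geq m$, let $\mathcal B_{m,n,l}$ be the set of pairs $(x,y)$ such that some non-zero map $S_\emptyset\ra S_{y|m}\subseteq S_{y|l}$ extends to a map $S_{x|n}\ra S_{y|l}$. This condition involves finitely many coordinates. We have
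$$\mathcal B=\bigcup_m\bigcap_n\bigcup_{l\geq m}\mathcal B_{m,n,l}.$$
The inclusion $\subseteq$ is clear. Conversely, for fixed $m$, the maps $S_\emptyset\ra S_{y|m}$ that extend to $S_{x|n}\ra L_y$ form a finite dimensional space which decreases with $n$. If all these spaces are non-zero, they have a common non-zero element. Its extensions are unique by (\ref{res}), so they define a non-zero map $L_x\ra L_y$.

By Fubini's theorem, $\mathcal B$ and its transpose are null sets for the uniform product measure. For $(x,y)$ outside both sets, $L_x$ and $L_y$ are orthogonal. Finally, $\Hom_A(S_{x|n},L_y)\neq0$ for all $n$ by Lemma~\ref{growth}(2), so Lemma~\ref{ext} applies.
\end{proof}


\section{Presilting maps and universal localisations}

In this section $A$ is arbitrary, with $n$ simple modules. We regard a map $\sigma\colon P\ra Q$ in $\projA$ as a complex in degrees $-1$ and $0$, with class $[\sigma]=[Q]-[P]$ in $K_0(\projA)$. Following \cite{DF}, set
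$$e(\sigma,\omega)=\dim\Hom_{\mathsf D(A)}(\sigma,\omega[1]).$$

\begin{definition}
The map $\sigma$ is \emph{presilting} if $e(\sigma,\sigma)=0$, and in this case $[\sigma]$ is called \emph{rigid}. The algebra $A$ is \emph{$E$-finite} if every element of $K_0(\projA)$ is rigid.
\end{definition}

For a presilting map $\sigma$, the classes of the distinct indecomposable summands of $\sigma$ in $\mathsf D(A)$ are part of a $\mathbb Z$-basis \cite{AIR}. They span a cone $C(\sigma)$ in $K_0(\projA)\otimes_{\mathbb Z}\mathbb R$. Each such cone lies in one of dimension $n$. The latter correspond bijectively to the basic support $\tau$-tilting modules and have disjoint interiors \cite{AIR,DIJ}. Every $\tau$-tilting finite algebra is $E$-finite \cite{DIJ}. The converse is \emph{Demonet's conjecture} \cite[Question 3.49]{D}.

Two maps with the same class lie in a common space $\Hom_A(P,Q)$ after adding identity maps. A presilting map has an open orbit there under $\Aut P\times\Aut Q$, and $e$ is upper semicontinuous \cite{DF}. Consequently, if $\sigma$ is presilting and $[\sigma]=[\omega]$, then
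\begin{equation}\label{semi}
e(\sigma,\rho)\leq e(\omega,\rho)\quad\text{and}\quad e(\rho,\sigma)\leq e(\rho,\omega)\quad\text{for all }\rho.
\end{equation}

\subsection{Rigid classes}
For $g,h\in K_0(\projA)$, let $d(g,h)$ be the minimum of $e(\sigma,\omega)+e(\omega,\sigma)$ over all maps with $[\sigma]=g$ and $[\omega]=h$. By (\ref{semi}), a rigid class may be represented by a presilting map when computing this minimum. The next lemma is a single step of Bongartz's universal extension argument.

\begin{lemma}\label{drop}
If $g$ is rigid, then $d(g,g+h)\leq\max\{d(g,h)-1,0\}$.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\omega$ attain $d(g,h)$, with $\sigma$ presilting. If $d(g,h)=0$, we use $\sigma\oplus\omega$ to represent $g+h$. If $e(\sigma,\omega)>0$, a non-zero morphism $\sigma\ra\omega[1]$ gives a triangle $\omega\ra\omega'\ra\sigma\ra\omega[1]$, where $\omega'$ is a map in $\projA$ of class $g+h$. In the exact sequence
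$$\Hom(\sigma,\sigma)\ra\Hom(\sigma,\omega[1])\ra\Hom(\sigma,\omega'[1])\ra\Hom(\sigma,\sigma[1])=0$$
the first map is non-zero. Hence $e(\sigma,\omega')<e(\sigma,\omega)$, while $e(\omega',\sigma)\leq e(\omega,\sigma)+e(\sigma,\sigma)=e(\omega,\sigma)$. The case $e(\omega,\sigma)>0$ is dual.
\end{proof}

\begin{proposition}\label{plane}
If all elements of $\mathbb Z_{\geq0}g+\mathbb Z_{\geq0}h$ are rigid, then $\mathbb R_{\geq0}g+\mathbb R_{\geq0}h$ is covered by at most $2^{d(g,h)}$ cones $C(\sigma)$ with $\sigma$ presilting.
\end{proposition}

\begin{proof}
If $d(g,h)=0$, the direct sum of presilting representatives of $g$ and $h$ is presilting, and one cone suffices. Otherwise, subdivide the given cone along $g+h$. By Lemma~\ref{drop}, both $d(g,g+h)$ and $d(g+h,h)$ are smaller than $d(g,h)$, and we conclude by induction.
\end{proof}

\subsection{Universal localisations}
For a set $\Sigma$ of maps in $\projA$, the universal localisation $A\ra A_\Sigma$ is a ring epimorphism with $\Tor_1^A(A_\Sigma,A_\Sigma)=0$. It identifies $\Mod{A_\Sigma}$ with the full subcategory
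$$\Xcal_\Sigma=\{M\in\Mod{A}\mid\Hom_A(\sigma,M)\text{ is bijective for all }\sigma\in\Sigma\},$$
see \cite[Chapter 4]{Sch}. If $\sigma$ is presilting, then $A_\sigma$ is a quotient of the endomorphism ring of the Bongartz completion of its cokernel \cite[Theorem 3.5]{AMV2}. In particular, $A_\sigma$ is finite dimensional.

\begin{lemma}\label{deg}
If $\sigma$ is presilting and $[\sigma]=[\omega]$, then $\Xcal_\omega\subseteq\Xcal_\sigma$.
\end{lemma}

\begin{proof}
We may assume that $\sigma,\omega\in\Hom_A(P,Q)$. Let $F$ be an algebraic closure of $\K((z))$, and consider the map $\omega_z=\omega+z(\sigma-\omega)$ over $A\otimes F$. It is presilting by semicontinuity, since its specialisation at $z=1$ is. Thus $\omega_z$ and $\sigma\otimes F$ both have open orbits, and so they are isomorphic.

Let $M\in\Xcal_\omega$. The map
$$\Hom_A(Q,M)[[z]]\ra\Hom_A(P,M)[[z]]$$
induced by $\omega_z$ has a bijective constant term, so it is bijective. Put $M'=M[[z]]\otimes_{\K[[z]]}F$. Extending scalars to $F$, we see that $\Hom_{A\otimes F}(\omega_z,M')$ is bijective. Hence so is $\Hom_A(\sigma,M')$. As an $A$-module, $M$ is a direct summand of $M'$, and therefore $M\in\Xcal_\sigma$.
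\end{proof}

\begin{proposition}\label{fd}
If $A$ is $E$-finite, then every universal localisation $A_\Sigma$ is finite dimensional.
\end{proposition}

\begin{proof}
Among the presilting maps $\rho$ with $\Xcal_\Sigma\subseteq\Xcal_\rho$, including $\rho=0$, choose one with the largest number of non-isomorphic indecomposable summands. Then $B=A_\rho$ is finite dimensional, and $A\ra A_\Sigma$ factors through $B$.

Let $\omega\colon P\ra Q$ belong to $\Sigma$. By Lemma~\ref{drop}, we have $d([\rho],[\omega]+m[\rho])=0$ for some $m\geq0$. Choose a presilting map $\sigma$ of class $[\omega\oplus\rho^m]$. Then $\sigma\oplus\rho$ is presilting, and $\Xcal_\Sigma\subseteq\Xcal_{\omega\oplus\rho^m}\subseteq\Xcal_\sigma$ by Lemma~\ref{deg}. By the choice of $\rho$, every indecomposable summand of $\sigma$ occurs in $\rho$. Thus $[\omega]$ is an integral combination of classes of summands of $\rho$.

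It follows that $\dim\Hom_A(P,M)=\dim\Hom_A(Q,M)$ for each simple $B$-module $M$, so $P\otimes_AB\cong Q\otimes_AB$. We may therefore view $\omega\otimes_AB$ as an endomorphism of a finite dimensional module. For any $B$-module $M$, the map $\Hom_A(\omega,M)$ then becomes an operator annihilated by a non-zero polynomial, so it is bijective as soon as it is injective.

This shows that $\Xcal_\Sigma$ is closed under $B$-submodules. In particular, the image of $B\ra A_\Sigma$ lies in $\Xcal_\Sigma$. It is then an $A_\Sigma$-submodule of $A_\Sigma$ containing $1$, and $B\ra A_\Sigma$ is surjective.
\end{proof}

For the converse we need two results on stability. An element $\theta=[Q]-[P]$ defines the function $\theta(M)=\dim\Hom_A(Q,M)-\dim\Hom_A(P,M)$ on $\modA$. A module $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(N)\leq0$ for all submodules $N$. It is \emph{$\theta$-stable} if, moreover, $M\neq0$ and $\theta(N)<0$ for $0\neq N\subsetneq M$. Non-isomorphic $\theta$-stable modules are orthogonal bricks.

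\begin{theorem}\label{stab}
\begin{enumerate}
\item \cite[Theorem A]{MP} If $A$ is not $E$-finite, then for some $\theta\in K_0(\projA)$ there are infinitely many non-isomorphic $\theta$-stable modules with the same dimension vector.
\item \cite{F,AI} A module $M\in\modA$ is $\theta$-semistable if and only if $M\in\Xcal_\omega$ for a map $\omega$ whose class is a positive integral multiple of $\theta$.
\end{enumerate}
\end{theorem}


\section{$\tau$-tilting finite algebras}

One more ingredient is needed for the dichotomy. It is the usual way of representing a generalised Kronecker quiver by extensions of orthogonal bricks.

\begin{lemma}\label{emb}
Let $L,L'$ be orthogonal $A$-modules with endomorphism ring $\K$ such that $\Ext^1_A(L,L')$ is infinite dimensional. For every finitely generated $\K$-algebra $R$ there is an $R$-$A$-bimodule $M$, free over $R$, such that $-\otimes_RM\colon\Mod{R}\ra\Mod{A}$ is fully faithful.
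\end{lemma}

\begin{proof}
Let $x_0=1,x_1,\dots,x_m$ generate $R$. Choose linearly independent classes $\xi_0,\dots,\xi_m\in\Ext^1_A(L,L')$, represented by cocycles $c_i\colon L\otimes A\ra L'$. For $W\in\Mod{R}$, define an $A$-module $\Phi(W)=(W\otimes L')\oplus(W\otimes L)$ by
$$(w\otimes l')a=w\otimes l'a,\qquad (w\otimes l)a=\sum_i wx_i\otimes c_i(l,a)+w\otimes la.$$
Then $\Phi\cong-\otimes_RM$ for $M=\Phi(R)$, which is free over $R$, and $\Phi$ is faithful.

Let $\varphi\colon\Phi(W)\ra\Phi(W')$ be $A$-linear. By orthogonality, $\varphi$ maps $W\otimes L'$ into $W'\otimes L'$. Since both endomorphism rings are $\K$, the maps induced on the submodule and on the quotient have the form $\alpha\otimes1_{L'}$ and $\beta\otimes1_L$, with $\alpha,\beta\in\Hom_\K(W,W')$. The remaining component $h\colon W\otimes L\ra W'\otimes L'$ satisfies
$$\sum_i\bigl(\alpha(wx_i)-\beta(w)x_i\bigr)\otimes c_i(l,a)=h(w\otimes l)a-h(w\otimes la).$$
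Fix $w$ and apply a linear form $\lambda$ on $W'$. The right hand side becomes a coboundary, so $\sum_i\lambda(\alpha(wx_i)-\beta(w)x_i)\,\xi_i=0$. Hence $\alpha(wx_i)=\beta(w)x_i$ for all $i$. For $i=0$ this says that $\alpha=\beta$, and the other equations say that $\alpha$ is $R$-linear. Now $h$ is $A$-linear, hence zero. Thus $\varphi=\Phi(\alpha)$.
\end{proof}

\begin{theorem}\label{main}
For a finite dimensional algebra $A$, the following are equivalent.
\begin{enumerate}
\item $A$ is $\tau$-tilting infinite.
\item There are orthogonal $A$-modules $L,L'$ of countable dimension, both with endomorphism ring $\K$, such that $\Ext^1_A(L,L')$ is infinite dimensional.
\item For every finitely generated $\K$-algebra $R$ there is a fully faithful exact functor $-\otimes_RM\colon\Mod{R}\ra\Mod{A}$.
\item Every $\K$-algebra is the endomorphism algebra of $A$-modules of arbitrarily large dimension.
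\item The isomorphism classes of bricks in $\Mod{A}$ form a proper class.
\item The torsion classes in $\Mod{A}$ form a proper class.
\item $\Mod{A}$ contains an infinite semibrick.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is given by Propositions~\ref{ore} and~\ref{nonore}, and (2) $\Rightarrow$ (3) by Lemma~\ref{emb}.

(3) $\Rightarrow$ (4): By \cite{GM}, every $\K$-algebra is the endomorphism algebra of vector spaces of arbitrarily large dimension equipped with four subspaces. Apply (3) to the path algebra of the four subspace quiver. A fully faithful functor sends a proper class of non-isomorphic modules to another one, so the dimensions remain unbounded.

(4) $\Rightarrow$ (5) is clear. For (3) $\Rightarrow$ (7), take the images of the simple $\K[x]$-modules.

For the remaining implications, note that non-isomorphic bricks generate different torsion classes in $\Mod{A}$. Indeed, let $X$ lie in the smallest torsion class containing a brick $M$, and let $X\ra M$ be non-zero. The image lies in the same torsion class, so it receives a non-zero map from $M$. As $M$ is a brick, the image is all of $M$. If two bricks generate the same torsion class, there are thus surjections between them in both directions. Their composites are invertible, so the bricks are isomorphic.

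This proves (5) $\Rightarrow$ (6), and it shows that (7) gives infinitely many torsion classes. Over a $\tau$-tilting finite algebra, each torsion class in $\Mod{A}$ is generated by one of the finitely many basic support $\tau$-tilting modules \cite[Theorem 4.8]{AMV}. So each of (6) and (7) implies (1).
\end{proof}

We now return to ring epimorphisms. By \cite[Theorem 4.7]{AMV}, if $A$ is $\tau$-tilting finite, then $B$ is finite dimensional for every ring epimorphism $A\ra B$ with $\Tor_1^A(B,B)=0$. For universal localisations we can determine exactly when this conclusion holds.

\begin{theorem}\label{loc}
For a finite dimensional algebra $A$, the following are equivalent.
\begin{enumerate}
\item $A$ is $E$-finite.
\item Every universal localisation of $A$ is finite dimensional.
\item For every map $\omega$ in $\projA$, the ring $A_\omega$ has only finitely many isomorphism classes of finite dimensional simple modules.
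\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is Proposition~\ref{fd}, and (2) $\Rightarrow$ (3) is clear.

(3) $\Rightarrow$ (1): Suppose that $A$ is not $E$-finite, and take $\theta$ and a family of $\theta$-stable modules as in Theorem~\ref{stab}(1). Membership in $\Xcal_\omega$ is an open condition on the module variety of their dimension vector. This variety is noetherian, so by Theorem~\ref{stab}(2) the family is covered by finitely many $\Xcal_\omega$, with each $[\omega]$ a positive multiple of $\theta$. One of these subcategories contains infinitely many members of the family. All its finite dimensional objects are $\theta$-semistable, so these members are simple $A_\omega$-modules. This contradicts (3).
\end{proof}

\begin{theorem}\label{two}
Let $A$ have two simple modules, with projective covers $P_1$ and $P_2$. The following are equivalent.
\begin{enumerate}
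\item $A$ is $\tau$-tilting finite.
\item For every ring epimorphism $A\ra B$ with $\Tor_1^A(B,B)=0$, the algebra $B$ is finite dimensional.
\item $A$ is $E$-finite.
\item In each finite dimension there are only finitely many bricks, up to isomorphism.
\item Every semibrick in $\modA$ is finite.
\end{enumerate}
In this case there are at most $2+2^a+2^b$ isomorphism classes of basic support $\tau$-tilting modules, where $a=\dim\Hom_A(P_1,P_2)$ and $b=\dim\Hom_A(P_2,P_1)$.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is \cite[Theorem 4.7]{AMV}, and (2) $\Rightarrow$ (3) follows from Theorem~\ref{loc}. Condition (1) implies (4) and (5) by Theorem~\ref{known}(3), and each of these implies (3) by Theorem~\ref{stab}(1).

(3) $\Rightarrow$ (1): We have $d([P_1],[P_2])=0=d(-[P_1],-[P_2])$, as well as $d(-[P_1],[P_2])\leq a$ and $d([P_1],-[P_2])\leq b$. Applying Proposition~\ref{plane} to the four quadrants, we cover $K_0(\projA)\otimes_{\mathbb Z}\mathbb R$ by at most $2+2^a+2^b$ cones $C(\sigma)$, which we may take to be two dimensional. Distinct two dimensional cones have disjoint interiors, so there are no others.
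\end{proof}

\begin{remark}
Let $A$ be $E$-finite, with any number of simple modules. By Proposition~\ref{plane}, every rational plane in $K_0(\projA)\otimes_{\mathbb Z}\mathbb R$ is covered by finitely many cones $C(\sigma)$. So if a vector lies outside all these cones, its coordinates span a $\mathbb Q$-vector space of dimension at least three. Our induction does not exclude such vectors: subdividing one edge of a three dimensional cone lowers $d$ along that edge, but the argument does not prevent it from growing along the new one. By Theorem~\ref{loc}, what remains of Demonet's conjecture is the following question. Does every $\tau$-tilting infinite algebra with at least three simple modules have an infinite dimensional universal localisation?
\end{remark}


\end{document}
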